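\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bB}{\mathbb B}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Semistable reduction over non-reduced bases}
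\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a functorial desingularization of generically smooth schemes over any Artin local ring of characteristic zero, and prove the corresponding existence theorem over any quasi-excellent base of characteristic zero. Over $k[\pi]/(\pi^n)$, the canonical desingularization of a projective scheme is, with no further modification, a component of a projective log smooth scheme. The latter cannot be required to map to the original scheme, even for flat families with ordinary double points. This answers a question of Motzkin and Temkin.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is to resolve a generically smooth morphism $X\to B$ of characteristic zero when the base has nilpotents. For a reduced base this was done by Abramovich and Karu \cite{AK}, and functorially by Abramovich, Temkin and W{\l}odarczyk \cite{ATW}. The only non-reduced case we know of is due to Motzkin and Temkin \cite{MT}. Prompted by a question of Schnell and Shentu, they treated $B_n=\Spec(k[\pi]/(\pi^n))$. We remove the restriction on the base, strengthen their result over $B_n$ itself, and show that the two obvious further strengthenings are false.

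\subsection{What to expect over a thick point}\label{expect}
Let $X\to B_n$ be generically smooth and of finite type. The main theorem of \cite[\S3.3]{MT} gives a smooth-functorial modification $X'\to X$ which is locally \'etale over
$$\Spec(k[\ve,t_1,\dots,t_l]/(\ve^n)),\qquad \pi=\ve t^d=\ve t_1^{d_1}\cdots t_r^{d_r}.$$
Such an $X'$ need not be log smooth, but locally it is an irreducible component of a log smooth $B_n$-scheme. A global embedding into a log smooth scheme is obtained in \cite[\S4.4]{MT}, at a price. One chooses a retraction of $X$ onto its reduction at the generic points and blows up until it becomes regular. The resulting modification depends on this choice, and in general it changes the smooth locus.

The best conceivable statement would provide a log smooth $Y\to B_n$ with a proper morphism $Y\to X$ which is birational on one component. Whether this exists is asked in \cite[\S1.1]{MT}, where a negative answer is expected.

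\subsection{Main results}
A \emph{thick point} is the spectrum of an Artin local $\mathbb Q$-algebra $(A,\fm)$. In \S\ref{distsec} we define \emph{distinguished} morphisms. A distinguished scheme of finite type over a thick point is locally \'etale over
$$\Spec\big(A[t_1,\dots,t_l][\fm/t^d]\big),$$
which for $B_n$ is the model above. Over any base, a distinguished morphism of finite type is locally a component of a log smooth one, and a divisor $D=V(t^d)$, its \emph{defect}, measures its failure to be log smooth. Here are short versions of Theorems \ref{pointth}, \ref{baseth}, \ref{globalth} and \ref{counterth}. The full versions of the positive results also make a given subscheme monomial.

\begin{theor}\label{A}
Let $B$ be any thick point. Every quasi-excellent, generically regular $B$-scheme $X$ has a distinguished modification $X'\to X$ which is functorial for regular morphisms and is an isomorphism over the regular locus of $X\to B$. After extracting roots of generators of $\fm$, one can make all $d_i$ equal to $1$.
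\end{theor}

The case of general quasi-excellent schemes was left open in \cite[\S3.4]{MT} even over $B_n$.

\begin{theor}\label{B}
Every generically smooth morphism of finite type between quasi-excellent schemes of characteristic zero becomes distinguished, with horizontal defect, after modifying the source and the base. If the generic fibers are smooth, it becomes log smooth and these fibers are unchanged.
\end{theor}

\begin{theor}\label{C}
Let $X\to B_n$ be projective and generically smooth. Then the canonical modification $X'$ of Theorem \ref{A} is itself a monomial union of irreducible components of a projective log smooth $B_n$-scheme $Y$. Moreover, $Y$ is the restriction to $B_n$ of a projective family over $\bA^1$.
\end{theor}

Thus the global embedding needs no retraction and no change of the smooth locus. The other components of $Y$ do meet that locus, and $Y$ does not map to $X$. Neither feature can be avoided.

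\begin{theor}\label{D}
For each $n\ge2$ there is a flat projective $X\to B_n$, whose closed fiber is smooth except for ordinary double points along an elliptic curve, with the following properties. No log smooth $B_n$-scheme maps properly onto $X$. No log smooth $B_n$-scheme contains the smooth locus of $X$ as an open subscheme whose closure is proper over $X$. Both statements persist after any ramified base change.
\end{theor}

\begin{rem}
(i) We claim no functoriality in Theorem \ref{B}. Theorem \ref{C} is proved only over $B_n$, for quasi-projective $X$. Without these restrictions we obtain a global embedding of a non-canonical modification, see Remark \ref{anypoint}.

(ii) Thick manifolds, distinguished pairs, and the use of blowings up with trivial reduction to make divisors monomial all come from \cite{MT}. Our dilatations are a nilpotent version of those in N\'eron smoothening \cite[\S3.2]{BLR}. The model $zh=\ve^n$ of \S\ref{globalsec} recalls the smoothing of ribbons by double covers \cite{Gon}. The obstruction in \S\ref{countersec} is an infinitesimal form of Friedman's $d$-semistability condition \cite{Fri}.
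\end{rem}

\subsection{Outline of the paper}
In \S\ref{dilsec} we show that once the reduction of a scheme is resolved, one explicit finite modification resolves its nilpotent structure. In \S\ref{ressec} this is combined with resolution of reduced schemes and morphisms to prove Theorems \ref{A} and \ref{B}. In \S\ref{globalsec} we thicken $X'$ to all orders, killing the obstructions by a very ample divisor, and algebraize the result. Section \ref{countersec} contains the counterexample.

\subsection{Conventions}
Schemes are noetherian and of characteristic zero, and qe means quasi-excellent. Log schemes are fs, and $B_n$ carries the log structure $\mathbb N\log\pi$. We write $\wt X$ for the reduction of $X$, $\cN_X$ for its nilradical, and $\gr^q_X=\cN_X^q/\cN_X^{q+1}$. A \emph{modification} is a proper morphism which is an isomorphism between dense open subschemes. An irreducible component is given the structure of the schematic closure of its generic point.

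\section{Dilatations of thick manifolds}\label{dilsec}

\subsection{Distinguished morphisms}\label{distsec}

\subsubsection{Boundaries}
As in \cite{MT}, $X$ is a \emph{thick manifold} if $\wt X$ is regular and all $\gr^q_X$ are locally free over $\wt X$. Such a scheme has no embedded points. A \emph{boundary} $E$ on $X$ is a finite family of effective Cartier divisors $E_i$ whose restrictions $\wt E_i$ to $\wt X$ are the irreducible components of an snc divisor $\wt E$. Divisors $\sum a_iE_i$ with $a_i\ge0$ are called \emph{monomial}. We write $t_i$ for a local equation of $E_i$ and $t^a=\prod t_i^{a_i}$. The $t_i$ generate a log structure on $X$.

\begin{defin}
Let $(X,E)$ and $(B,F)$ be thick manifolds with boundaries, and let $f\colon X\to B$ be a morphism. Assume that $f$ is of finite type or that $B$ is a thick point. We call $f$ \emph{distinguished}, with \emph{defect} a monomial divisor $D=\sum d_iE_i$, if:

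(a) each $f^*F_j$ is monomial and $(\wt X,\wt E)\to(\wt B,\wt F)$ is log smooth (this condition is omitted for a thick point, where it is automatic in finite type);

(b) $f$ is flat at the generic points of $X$;

(c) $\cN_B\cO_X=\cI_D\,\cN_X$.
\end{defin}

\begin{lem}\label{grlem}
If $f$ is distinguished, then division by $t^{qd}$ induces isomorphisms $\wt f^*\gr^q_B\otimes\cO_{\wt X}(qD)\cong\gr^q_X$.
\end{lem}
\begin{proof}
By (c) the map is well defined and onto. By (b) it is injective at the generic points, and its source is locally free.
\end{proof}

\subsubsection{Local structure}
In finite type the definition has the following concrete meaning.

\begin{prop}\label{localprop}
Let $f$ be distinguished and of finite type. Locally on $X$ and $B$ the following hold.

(i) There is a log smooth lift $Y\to(B,F)$ of $(\wt X,\wt E)\to(\wt B,\wt F)$ such that $X\cong\Spec(\cO_Y[\cN_B/t^d])$. In particular, $f$ is log smooth if $D=0$.

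(ii) If $B=\Spec(A)$ is a thick point, $X$ is \'etale over $\Spec(A[t_1,\dots,t_l][\fm/t^d])$.

(iii) Enlarge the log structure of $B$ by $\bigoplus\mathbb N\log\pi_j$, where $\pi_1,\dots,\pi_s$ generate $\cN_B$. Then $X$ is a union of irreducible components of the log smooth $B$-scheme $P=\Spec(\cO_Y[\ve_1,\dots,\ve_s]/(\pi_j-\ve_jt^d))$.
\end{prop}
\begin{proof}
Let $X$ and $B$ be affine and all boundary divisors principal. The lift $Y$ exists by \cite[3.14]{Kato}. By log smoothness, the identity of $\wt X$ lifts to a log $B$-morphism $X\to Y$. It is strict, so we may assume that the $t_i$ come from monomials on $Y$.

Let $R\subseteq\cO(Y)[t^{-d}]$ be generated by $\cO(Y)$ and $t^{-d}\cN_B$, and let $I\subset R$ be the nilpotent ideal generated by $t^{-d}\cN_B$. By (c) we get a homomorphism $R\to\cO(X)$ with $I\cO_X=\cN_X$. For $q\ge0$ there are maps
$$\wt f^*\gr^q_B\to I^q/I^{q+1}\to\gr^q_X.$$
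The first is onto, and the composition is bijective by Lemma \ref{grlem}. So the second is bijective and $R=\cO(X)$. This proves (i).

For (ii), choose a coefficient field $k\subseteq A$, take $Y=\wt X\times_kB$, and complete the $t_i$ to \'etale coordinates on $\wt X$.

In (iii), $P\to Y$ is log \'etale, because $\log\pi_j\mapsto\log\ve_j+\log t^d$ is an isomorphism on the groups of the charts. By (i), $X$ is the schematic closure in $P$ of the open set $t^d\neq0$.
\end{proof}

\subsection{The dilatation}

\subsubsection{Setting}\label{setting}
Let $X$ be a scheme with regular reduction, and let $\wt E\subset\wt X$ be an snc divisor whose irreducible components $\wt E_i$ have generic points $\nu_i$. Let $j\colon U\hookrightarrow X$ be its complement. Fix an ideal $\cJ\subseteq\cN_X$ which equals $\cN_X$ on $U$.

Let $\mathcal T^q\subseteq\cJ^q/\cJ^{q+1}$ consist of the sections supported on $\wt E$, and let $\cG^q$ be the quotient. Each $\cG^q$ is an $\cO_{\wt X}$-module, $\mathcal T^0=\cN_X/\cJ$ and $\cG^0=\cO_{\wt X}$. Let $e_i$ be the length of $\bigoplus_q\mathcal T^q$ at $\nu_i$. Locally, $t_i$ denotes any lift to $X$ of an equation of $\wt E_i$.

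\begin{prop}\label{dilprop}
Assume that all $\cG^q$ are locally free, and choose integers $d_i>e_i$.

(i) The algebras $\cO_X[t^{-d}\cJ]\subseteq j_*\cO_U$ do not depend on the $t_i$. They define a finite morphism $X'\to X$ which is an isomorphism over $U$ and on the reductions.

(ii) $X'$ is a thick manifold, the $t_i$ define a boundary $E$ on it, and $\cJ\cO_{X'}=t^d\cN_{X'}$.

(iii) If $\cI\subseteq\cO_X$ is an ideal with $\cI\cO_{\wt X}=(t^a)$, where $0\le a_i\le d_i-e_i$, then $\cI\cO_{X'}=(t^a)$.
\end{prop}
\begin{proof}
Let $X=\Spec(R)$, and write $N,J,T^q,G^q$ for the modules of sections. Put $K=R[1/\prod t_i]$ and $K^q=J^qK$. Then $K^1$ is the nilradical of $K$, and $K^q/K^{q+1}=G^q[1/\prod t_i]$ contains $G^q$. Inside $K$ consider
$$R^q=\sum_{p\ge q}t^{-pd}J^p.$$
The algebra in (i) is $R^0$. It is finite over $R$, being generated by finitely many nilpotents. We claim:

\smallskip
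$(*)$ \emph{If $x\in K^q$ lies in the localization of $R^0$ at each $\nu_i$, then $x\in R^q$.}
\smallskip

First localize at $\nu_i$, where $t_i^{e_i}$ kills all $T^q$. If $b\in J^q$ maps to $K^{q+1}$, then its class lies in $T^q$. Hence $t_i^{e_i}b\in J^{q+1}$ and $t^{-qd}b\in R^{q+1}$. Thus $R^q\cap K^{q+1}=R^{q+1}$, and by induction $R^0\cap K^q=R^q$ at $\nu_i$.

Now let $x$ be as in $(*)$. Its class in $K^q/K^{q+1}$ lies in $t^{-qd}G^q$ at each $\nu_i$. Since $G^q$ is locally free over the normal scheme $\wt X$, the class lies in $t^{-qd}G^q$. Subtracting an element of $t^{-qd}J^q$ from $x$, we conclude by descending induction on $q$.

By $(*)$ we have $R^0\cap K^q=R^q$. So the nilradical of $R^0$ is $N'=R^1=t^{-d}JR^0$, its powers are the $R^q$, and $R^q/R^{q+1}=t^{-qd}G^q$. This gives (ii) for the chosen $t_i$, and shows that the reduction is unchanged.

At $\nu_i$ we have $t_i^{e_i}N\subseteq J$. So $(*)$ yields
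$$NR^0\subseteq t^{d-e}N'.$$
Another lift has the form $t_i'=u_it_i+n_i$ with $u_i$ a unit and $n_i\in N$. As $d_i>e_i$, we get $n_i\in t_iN'$, and $t_i'/t_i$ is a unit of $R^0$. Hence $R^0$ contains the algebra built from the $t_i'$. By symmetry the two algebras agree, which completes (i) and (ii).

In (iii), $NR^0\subseteq t^aN'$. So $\cI R^0$ is contained in $(t^a)$ and contains an element of $t^a(1+N')$.
\end{proof}

\subsection{Thickening a modification}
A blowing up of $\wt X$ lifts to $X$: one blows up the same center. For other modifications we use the following lemma.

\begin{lem}\label{patchlem}
Let $T$ and $U$ be schemes of finite type over a scheme $S$, with $T$ reduced and $\cN_U=\cN_S\cO_U$. Suppose that $\wt U$ is identified over $S$ with the complement of an effective Cartier divisor $\wt E\subset T$. Then there is an $S$-scheme $T_1$ of finite type with $\wt T_1=T$ and $T_1\setminus\wt E=U$.
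\end{lem}
\begin{proof}
Let $j\colon U\to T$ be the map of topological spaces. An \emph{order} on an open set of $T$ is a subsheaf of $\cO_S$-algebras of $j_*\cO_U$ making this set an $S$-scheme of finite type which has the given reduction and agrees with $U$ off $\wt E$.

Take an affine open $T^\circ\subseteq T$ lying over an affine open $\Spec(\Lambda)\subseteq S$, on which $\wt E=V(\wt t)$. Let $N$ be the nilradical of $\Lambda$. Then $U\cap T^\circ=\Spec(K)$ is affine, and $K/NK=\cO(T^\circ)[1/\wt t]$. Choose a finitely generated $\Lambda$-subalgebra $R\subseteq K$ whose image is $\cO(T^\circ)$, and a lift $t\in R$ of $\wt t$. Since $N$ is nilpotent, $R[1/t]=K$. So $R$ defines an order, and so does $R^{(d)}=R[t^{-d}N]$ for each $d$.

Two such pairs $(R_1,t_1)$ and $(R_2,t_2)$ satisfy $R_1^{(d)}=R_2^{(d)}$ for $d\gg0$. Indeed, any given element of $NK$ lies in $t_1^{1-d}NR_1$ for $d\gg0$. Hence, for large $d$, the generators of $R_2$ lie in $R_1^{(d)}$, and $t_2/t_1$ is a unit of $R_1^{(d)}$. This gives $R_2^{(d)}\subseteq R_1^{(d)}$, and the other inclusion is symmetric.

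Choose orders on a finite affine cover of $T$, and cover the overlaps by finitely many small affines. For $d\gg0$ the orders $R^{(d)}$ glue to $T_1$.
\end{proof}

\section{Resolution over non-reduced bases}\label{ressec}

\subsection{The reduced case}
We use two known results.

\smallskip
(R1) \cite[Theorem 1.1.11]{Tem}. For a qe scheme $T$ and a closed subscheme $W$, there is a sequence of blowings up $T'\to T$, with centers over $W\cup T_{\rm sing}$, such that $T'$ is regular and $W\times_TT'$ is a divisor with snc support. The sequence is functorial for regular morphisms, up to empty blowings up.

\smallskip
(R2) Let $g\colon T\to S$ be a morphism of finite type of regular qe schemes. Let $E_T$ and $F_S$ be snc divisors such that $g^{-1}(F_S)\subseteq E_T$ and $g$ is smooth on $T\setminus E_T$. Then there are modifications $T'\to T$ and $S'\to S$ with regular sources, snc divisors $E'$ and $F'$, and a log smooth lift $(T',E')\to(S',F')$ of $g$. Moreover, $S'\setminus F'$ maps isomorphically onto an open $S^\circ\subseteq S\setminus F_S$, and $T'\setminus E'$ maps isomorphically onto $g^{-1}(S^\circ)\setminus E_T$.

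\smallskip
Statement (R2) is the form in which we use \cite[Theorems 1.2.12 and 1.2.14]{ATW}. Those theorems make the pullback of $g$ to any fine enough modification of $S$ log smooth, by a blowing up with center off the log smooth locus. One chooses $(S',F')$ by (R1), and then makes the source regular by a log blowing up \cite[\S5]{Niz}.

\subsection{Thick points}

\begin{theor}\label{pointth}
Let $B=\Spec(A)$ be a thick point. Let $X$ be a qe $B$-scheme which is regular over $B$ at its generic points, and let $Z\subset X$ be a nowhere dense closed subscheme. One can associate to these data a projective modification $\mathcal F(X,Z)\colon X'\to X$ and a boundary $E$ on $X'$ such that:

(i) $(X',E)\to B$ is distinguished, and $Z\times_XX'$ is a monomial divisor.

(ii) $X'\setminus E$ maps isomorphically onto the set $U$ of points of $X\setminus Z$ at which $X\to B$ is regular.

(iii) For a regular morphism $Y\to X$ of qe schemes, $\mathcal F(Y,Z\times_XY)$ is the pullback of $\mathcal F(X,Z)$.

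(iv) Let $\pi_1,\dots,\pi_s$ generate $\fm$, and let $A'=A[\tau_1,\dots,\tau_s]/(\tau_j^m-\pi_j)$, where $m$ is at least as large as all multiplicities of the defect. Then $X'\otimes_AA'$ has a finite modification which is distinguished over $A'$ with reduced defect $\sum E_i$.
\end{theor}
\begin{proof}
The non-flat locus of $X\to B$ is the support of the kernel of
$$\bigoplus_q(\fm^q/\fm^{q+1})\otimes_A\cO_X\to\bigoplus_q\fm^q\cO_X/\fm^{q+1}\cO_X,$$
and the regular locus of the closed fiber is open. So $U$ is open and dense.

Apply (R1) to $\wt X$ and to the product of $\cI_Z\cO_{\wt X}$ with the radical ideal of $X\setminus U$. Blowing up the same centers on $X$ gives $X_1\to X$, an isomorphism over $U$. The reduction $\wt X_1$ is the strict transform of $\wt X$, so it is regular, and the complement of $U$ in it is an snc divisor $\wt E$. A factor of an invertible ideal is invertible, so $\cI_Z\cO_{\wt X_1}=(t^a)$ for some $a_i\ge0$.

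Take $\cJ=\fm\cO_{X_1}$ in \S\ref{setting}. The surjection $(\fm^q/\fm^{q+1})\otimes\cO_{\wt X_1}\to\cG^q$ is bijective over $U$ by flatness. Hence it is bijective, and $\cG^q$ is free. Let $X'\to X_1$ be the dilatation with
$$d_i=e_i+a_i+1.$$
Then (i) and (ii) follow from Proposition \ref{dilprop}.

The formation of $U$, of $X_1$, and of the sheaves $\mathcal T^q$ and $j_*\cO_U$ commutes with regular morphisms. Such a morphism takes generic points of the pullback of $\wt E$ to generic points of $\wt E$. There it is flat and its fiber is a field, so it preserves $e_i$ and $a_i$. This proves (iii).

For (iv), let $\fm'=(\tau_1,\dots,\tau_s)$ be the maximal ideal of $A'$, and let $t=\prod t_i$. Define $X''$ by the algebra $(\cO_{X'}\otimes_AA')[\fm'/t]$, and let $I$ be the nilpotent ideal generated by $\fm'/t$. The ideal $\cN_{X'}$ is generated by the elements
$$\pi_j/t^d=(\tau_j/t)^m\prod_it_i^{m-d_i},$$
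so it maps into $I$. Thus $I^q/I^{q+1}$ is locally a quotient of $(\fm'^q/\fm'^{q+1})\otimes\cO_{\wt X_1}$ for all $q\ge0$. The quotient map is bijective over $U$, hence bijective. So $X''$ is a thick manifold with nilradical $I$, and $\fm'\cO_{X''}=tI$.
\end{proof}

\subsection{Arbitrary bases}
The \emph{generic fibers} of $X\to B$ are the schemes $X\times_B\Spec(\cO_{B,\eta})$, for the generic points $\eta$ of $B$. A divisor is \emph{horizontal} if each of its components meets a generic fiber.

\begin{theor}\label{baseth}
Let $f\colon X\to B$ be a generically smooth morphism of finite type of qe schemes, and let $Z\subset X$ be a nowhere dense closed subscheme. There are modifications $X'\to X$ and $B'\to B$ and a distinguished lift $f'\colon(X',E)\to(B',F)$ of $f$, such that the defect is horizontal and $Z\times_XX'$ is a monomial divisor. On the generic fibers, $X'\to X$ is an isomorphism outside $Z$ and the non-smooth locus. If the generic fibers are smooth and disjoint from $Z$, then $f'$ is log smooth.
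\end{theor}
\begin{proof}
Step 1. \emph{The reductions.} Choose a dense open $B^\circ\subseteq B$ which is a thick manifold. Let $U$ be the smooth locus of $f$ in $f^{-1}(B^\circ)\setminus Z$.

Take the closure of $\wt B^\circ$ in the product of the Grassmannians of locally free quotients of the sheaves $\gr^q_B$, and apply (R1). We get a regular modification $S\to\wt B$ on which the complement of $\wt B^\circ$ is snc, and the pullback of each $\gr^q_B$ is locally free modulo torsion. The last property persists on further modifications of $S$.

Next apply (R1) to the closure of $\wt U$ in $\wt X\times_{\wt B}S$. We get a regular $T\to S$ on which the complement of $\wt U$ is snc and $\cI_Z\cO_T$ is invertible. Finally apply (R2), and shrink $B^\circ$ and $U$ accordingly. This gives a log smooth morphism $(T',\wt E)\to(S',\wt F)$ with $T'\setminus\wt E=\wt U$ and $S'\setminus\wt F=\wt B^\circ$. The shrinking does not affect the generic fibers of $U$.

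Step 2. \emph{The base.} By Lemma \ref{patchlem}, $S'$ is the reduction of a modification of $B$ which is an isomorphism over $B^\circ$. On it take $\cJ$ to be generated by $\cN_B$. Then $\cG^q$ is the pullback of $\gr^q_B$ modulo torsion, so it is locally free. Proposition \ref{dilprop} gives a modification $B_1\to B$ which is a thick manifold with reduction $S'$ and boundary $F$.

Step 3. \emph{The source.} Apply Lemma \ref{patchlem} over $X\times_BB_1$, which contains $U$ as an open subscheme. We get a $B_1$-scheme $X_1$ with reduction $T'$, which is a modification of $X$. Take $\cJ=\cN_{B_1}\cO_{X_1}$. Since $U$ is smooth over $B_1$, this ideal is the nilradical on $U$, and $\cG^q$ is the pullback of $\gr^q_{B_1}$.

Let $X'\to X_1$ be the dilatation with the following multiplicities. If $\wt E_i$ lies over $\wt F$, let $d_i$ be $m$ times the multiplicity of $\wt E_i$ in the pullback of $\wt F$. Otherwise let $d_i=m$; such components are horizontal by log smoothness. For $m\gg0$, Proposition \ref{dilprop} applies and makes $Z$ and all $F_j$ pull back to monomial divisors. So $X'\to B_1$ is distinguished. Its defect is $D^h$ plus $m$ times the pullback of $\sum F_j$, where $D^h$ is horizontal.

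Step 4. \emph{Removing the vertical defect.} Let $b$ be a local equation of $\sum F_j$, and let $B'=\Spec(\cO_{B_1}[\cN_{B_1}/b^m])$. By Proposition \ref{dilprop}, with $\cJ=\cN_{B_1}$ and all $e_i=0$, this is a thick manifold whose nilradical is generated by $b^{-m}\cN_{B_1}$. Since
$$\cN_{B_1}\cO_{X'}=b^m\cI_{D^h}\cN_{X'},$$
the morphism $X'\to B_1$ factors through a distinguished $f'\colon X'\to B'$ with defect $D^h$.

If $U$ contains the generic fibers, then $\wt E$ has no horizontal components. So $D^h=0$, and $f'$ is log smooth by Proposition \ref{localprop}(i).
\end{proof}

\section{Global embeddings}\label{globalsec}

\subsection{The embedding theorem}
Let $B=B_n$. No modification is made in the following result.

\begin{theor}\label{globalth}
Let $(X,E)\to B$ be distinguished and projective. There is a log smooth $k$-scheme $\overline\cY$ with a projective morphism $\pi\colon\overline\cY\to\bA^1$, log smooth near the zero fiber, such that $X$ is $B$-isomorphic to a union of irreducible components of $Y=\overline\cY\times_{\bA^1}B$. Both $X$ and its monomial divisors are monomial subschemes of $Y$.
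\end{theor}

\begin{cor}
Let $X\to B$ be generically smooth and quasi-projective, and let $Z\subset X$ be closed and nowhere dense. The source $X'$ of $\mathcal F(X,Z)$ is a union of irreducible components of a log smooth $B$-scheme $Y$, in which $X'$ and $Z\times_XX'$ are monomial. If $X$ is projective, $Y$ can be taken projective.
\end{cor}
\begin{proof}
Let $\overline X$ and $\overline Z$ be the schematic closures of $X$ and $Z$ in a projective space over $B$. Apply Theorem \ref{globalth} to the source $\overline X'$ of $\mathcal F(\overline X,\overline Z)$. By Theorem \ref{pointth}(iii), $X'$ is open in $\overline X'$. Remove $\overline X'\setminus X'$ from $Y$.
\end{proof}

In the proof of the theorem we may assume that $X$ is connected, of dimension $l$. If $l=0$, then $X=B\otimes_kk'$ for a finite extension $k'/k$, and we take $\overline\cY=\bA^1_{k'}$. So let $l\ge1$, and let $D=\sum_{i=1}^rd_iE_i$ be the defect.

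\subsection{Formal thickening}

\subsubsection{The model}
Consider the normal toric variety
$$\mathbf V=\Spec\big(k[t_1,\dots,t_r,h,z,\ve]/(zh-\ve^n)\big).$$
Let $G=\mathbb G_m^{r+1}$ act on it so that the weights of $t_1,\dots,t_r,h$ are the standard basis and $\pi=\ve t^d$ is invariant. Put $\cS=[\mathbf V/G]$ and $\cS_j=V(z^{j+1})\subset\cS$.

A morphism to $\cS$ consists of line bundles $\mathcal E_i$ and $\mathcal H$ with sections $t_i$ and $h$, a section $\ve$ of $\mathcal P=\bigotimes\mathcal E_i^{-d_i}$, and a homomorphism $z$ from $\cL=\mathcal H\otimes\mathcal P^{-n}$ to $\cO$, subject to $zh=\ve^n$.

\subsubsection{An auxiliary divisor}\label{Hsec}
Choose a power $\cL$ of an ample bundle on $X$, so high that $\cL(-nD)$ is very ample and
\begin{equation}\label{serre}
H^p(\wt X,\cO_{\wt X}(qD)\otimes\cL^j)=H^p(\wt X,T_{\wt X}(-\log\wt E)(qD)\otimes\cL^j)=0
\end{equation}
for all $p\ge1$, $j\ge1$ and $|q|\le n$. Let $H$ be a general member of $|\cL(-nD)|$. By Bertini's theorem, $\wt E+\wt H$ is snc.

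The function $\pi$ is a section of $\cO_X(-D)=\cI_D$. Call this section $\ve$. It generates $\cN_X$, and $\ve^n=0$. Together with $\cO(E_i)$, $\cO(H)$, their canonical sections, and $z=0$, it defines a morphism
$$X\to\cS_0=[\Spec(k[t,h,\ve]/(\ve^n))/G].$$
The two meanings of $\cL$ agree on $X$. Modulo $\ve$ this is the smooth morphism $\wt X\to[\bA^{r+1}/G]$ defined by an snc divisor. By Lemma \ref{grlem} and the local criterion of flatness, $X\to\cS_0$ is smooth. Its relative tangent bundle $\Theta$ restricts to $T_{\wt X}(-\log(\wt E+\wt H))$ on $\wt X$.

\begin{lem}\label{formallem}
For $j\ge1$ one has $H^1(X,\cL^j)=H^2(X,\Theta\otimes\cL^j)=0$. Consequently, $X\to\cS_0$ extends to a compatible system of smooth morphisms $X_j\to\cS_j$.
\end{lem}
\begin{proof}
We filter by powers of $\cN_X$, using $\gr^q_X=\cO_{\wt X}(qD)$ for $0\le q<n$. The first vanishing then follows from \eqref{serre}. For the second, twist the sequence
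$$0\to T_{\wt X}(-\log(\wt E+\wt H))\to T_{\wt X}(-\log\wt E)\to\cO_{\wt H}(H)\to0$$
by $\cO(qD)\otimes\cL^j$. By \eqref{serre} it suffices to show that $H^1(\cO_{\wt H}(H+qD)\otimes\cL^j)=0$. This sheaf is the cokernel of
$$\cO_{\wt X}(qD)\otimes\cL^j\hookrightarrow\cO_{\wt X}((q-n)D)\otimes\cL^{j+1},$$
so \eqref{serre} applies again.

The ideal of $\cS_{j-1}$ in $\cS_j$ pulls back to $\cL^j$ on $X$. So the obstruction to lifting the smooth morphism $X_{j-1}\to\cS_{j-1}$ to $\cS_j$ lies in $H^2(X,\Theta\otimes\cL^j)$, see \cite[Theorem 1.4]{Ols}.
\end{proof}

\subsection{Algebraization}

\begin{lem}\label{alglem}
There is a quasi-projective $k$-scheme $\cY$ with a smooth morphism $\cY\to\cS$ such that $\cY\times_\cS\cS_0\cong X$ over $\cS_0$.
\end{lem}
\begin{proof}
Choose sections $w_0,\dots,w_l$ of $\cL$ on $X$ without common zeros. They define a finite morphism $X\to\bP^l$. It is flat, because $\wt X\to\bP^l$ is flat and $\cO_X$ is an iterated extension of line bundles on $\wt X$. By the vanishing of $H^1$ in Lemma \ref{formallem}, the $w_i$ lift compatibly to sections of $\cL$ on all $X_j$.

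Let $O=k[y_0,\dots,y_l]$ and $\mathfrak n=(y_0,\dots,y_l)$, and let $\bB$ be the blowing up of $\Spec(O)$ at $\mathfrak n$. It classifies line bundles with $l+1$ generating sections and a homomorphism $z$ to $\cO$. The image of the universal $z\colon\cO(1)\to\cO_\bB$ is $\mathfrak n\cO_\bB$. We thus get compatible finite morphisms
$$X_j\to\bB\otimes_OO/\mathfrak n^{j+1}.$$
They are flat by the local criterion, since the $z$-adic graded pieces of $\cO_{X_j}$ are the bundles $\cL^i$ on $X$, for $0\le i\le j$.

For an $O$-algebra $R$, let $\Psi(R)$ be the set of isomorphism classes of the following data: a finite locally free morphism $\cY\to\bB\otimes_OR$, a morphism $\cY\to\cS$, and an isomorphism between the pullbacks of $(\cL,z)$ and $(\cO(1),z)$. These data amount to finitely many vector bundles on $\bB\otimes_OR$ and homomorphisms between them. So $\Psi$ commutes with filtered colimits. Since $\bB$ is projective over $O$, Grothendieck's existence theorem \cite[5.1.4]{EGA} turns the system $(X_j)$ into an element of $\Psi(k[[y_0,\dots,y_l]])$.

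By Artin approximation \cite[Theorem 1.12]{Art}, there is an \'etale $O$-algebra $R$ with $R/\mathfrak nR=k$, and an element of $\Psi(R)$ which agrees with the previous one modulo $\mathfrak n$. The corresponding scheme $\cY$ is quasi-projective, and its subscheme $V(z)$ is $X$ with the given morphism to $\cS_0$.

Now $z$ is a non-zero-divisor on $\mathbf V$, and also on $\cY$, which is flat over $\bB$. Since $X\to\cS_0$ is smooth, the local criterion shows that $\cY\to\cS$ is flat, and hence smooth, along $X$. Replace $\cY$ by a neighborhood of $X$.
\end{proof}

\subsection{Proof of Theorem \ref{globalth}}
The scheme $\cY$ is log smooth over $k$, with boundary $\partial=V(zh\prod t_i)$. The function $\pi=\ve t^d$ on $\cY$ extends the given one on $X$. Outside $X$ we have $h=\ve^n/z$, so $\cY\setminus X$ is smooth and $\partial$ is snc there.

Choose a projective $\bA^1$-scheme $\overline\cY$ containing $\cY$ as a dense open subscheme. Being proper, $X$ is closed in $\overline\cY$. We first blow up $\overline\cY\setminus\cY$, and then apply to $\overline\cY\setminus X$ a log resolution preserving the snc locus \cite{Sza}, \cite[Theorem 10.45]{Kol}. All centers lie over $\overline\cY\setminus\cY$, so they are closed in $\overline\cY$. In this way we arrange that, outside $X$, the scheme $\overline\cY$ is smooth and $\partial\cup(\overline\cY\setminus\cY)$ is an snc divisor.

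With this boundary, $\overline\cY$ is log smooth over $k$ and $\pi$ is a section of its log structure. At each point of $V(\pi)$ the form $d\log\pi$ has a non-zero residue, because the characteristic is zero. Hence $\overline\cY\to\bA^1$ is log smooth along $V(\pi)$ by \cite[3.12]{Kato}. So $Y=V(\pi^n)$ is log smooth over $B$.

On $\cY$ we have $\pi^n=zht^{nd}$. Thus $X=V(z)$ is a monomial subscheme of $Y$ which coincides with $Y$ at its generic point. As $X$ has no embedded points, it is an irreducible component of $Y$. The divisor $\sum a_iE_i$ is the monomial subscheme $V(z,t^a)$. \qed

\begin{rem}\label{anypoint}
If one gives up canonicity, a global embedding exists for any $X$ generically smooth and of finite type over any thick point. Give $B$ the log structure of Proposition \ref{localprop}(iii). Choose a dense affine open $U$ in the smooth locus, so that $U\cong\wt U\times_kB$, and form $X_1$ as in the proof of Theorem \ref{pointth} with $Z=X\setminus U$. The image of $\cO_{X_1}$ in $j_*\cO_U$ and the sheaf $\cO_{\wt X_1}\otimes_kA$ are two orders over $B$. By the proof of Lemma \ref{patchlem}, they have the same dilatation when all $d_i$ equal one large number. This dilatation is the strict transform of $\wt X_1\times_kB$ in its log blowing up along $(\pi_1,\dots,\pi_s,t^d)$. That log blowing up is log smooth over $B$, and proper if $X$ is. This extends the existence part of \cite[\S4.4]{MT}, by the same strategy.
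\end{rem}

\section{Obstructions to stronger resolutions}\label{countersec}

\subsection{The example}
Fix $n\ge2$ and an elliptic curve $C=C_1\cup C_2$ over $k$, with $C_1,C_2$ affine. Let $c\in\cO(C_1\cap C_2)$ represent a non-zero class in $H^1(C,\cO)$, and put $u=1+\pi^{n-1}c$.

Glue the schemes $C_a\times\bP^4\times B_{n+1}$, $a=1,2$, to a $\bP^4$-bundle $\cM$ over $C\times B_{n+1}$ by the rule
$$(x_0:x_1:\dots:x_4)\mapsto(x_0:ux_1:\dots:ux_4).$$
On the $a$-th chart let $\Phi_a=x_1^2+\dots+x_4^2-\pi x_0^2$. Since $2n-1\ge n+1$, on $\cM$ we have
\begin{equation}\label{cocycle}
\Phi_2=u^2\Phi_1+2c\,\pi^nx_0^2.
\end{equation}
So the $\Phi_a$ define a hypersurface $X$ in the restriction of $\cM$ to $B_n$. It is flat and projective over $B_n$. Its closed fiber $X_0$ is the product of $C$ with the cone over a smooth quadric surface. The morphism $X\to B_n$ is smooth outside the curve $\Sigma=C\times\{(1:0:\dots:0)\}$.

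\begin{theor}\label{counterth}
Let $m\ge1$, $N=mn$, and $B'=\Spec(k[\tau]/(\tau^N))$, mapped to $B_n$ by $\pi=\tau^m$. Let $Y$ be log smooth over $(B',\mathbb N\log\tau)$.

(i) There is no $B_n$-morphism $g\colon Y\to X$ whose restriction to some closed subscheme of $Y$ is proper and surjective.

(ii) The scheme $U=(X\setminus\Sigma)\times_{B_n}B'$ is not $B'$-isomorphic to an open subscheme of $Y$ in such a way that $\wt U\hookrightarrow X_0$ extends to a proper morphism $g\colon W\to X_0$ from the closure $W$ of $\wt U$ in $\wt Y$.
\end{theor}

\subsection{Proof of Theorem \ref{counterth}}
Put $Y_0=V(\tau)$ and $B^+=\Spec(k[\tau]/(\tau^{N+1}))$. Affine opens of $Y$ have log smooth lifts to $B^+$, unique up to isomorphism. The obstruction to gluing them lies in $H^2$ of the sheaf of log derivations of $Y_0$ \cite[3.14]{Kato}. The lifts are flat over $B^+$, because the base monoid is $\mathbb N$ \cite[4.4, 4.5]{Kato}.

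We also use the following observation. Any scheme which is proper over $X$ and surjects onto it contains a proper integral curve $\Gamma$ dominating $\Sigma$: take the closure of a closed point of the fiber over the generic point of $\Sigma$. The class of $c$ stays non-zero in $H^1(\Gamma,\cO)$, as one sees by taking the trace from the normalization of $\Gamma$.

\subsubsection{Proof of (i)}
Suppose that $g$ exists, and choose $\Gamma\subset Y$ as above. Cover $\Gamma$ by affine opens $Y_\alpha\subseteq Y$, each mapping to the locus $x_0\neq0$ of a chart $a(\alpha)$, and set $x_0=1$. Choose log smooth lifts $Y_\alpha^+$. Since $\cM$ is smooth over $B_{n+1}$, the morphism $g$ lifts to $B_{n+1}$-morphisms $g_\alpha\colon Y^+_\alpha\to\cM$. By flatness,
$$g_\alpha^*\Phi_{a(\alpha)}=\tau^N\lambda_\alpha$$
for a unique function $\lambda_\alpha$ on $Y_\alpha\cap Y_0$.

Locally on an overlap we identify $Y_\alpha^+$ with $Y_\beta^+$. Then $g_\beta^*-g_\alpha^*=\tau^N\delta$ for a derivation $\delta$ with values in $\cO_{Y_0}$. The function $\delta(\Phi_a)=2\sum_{i\ge1}x_i\delta(x_i)$ vanishes on $\Gamma$. So by \eqref{cocycle}, on $\Gamma$ the difference $\lambda_\beta-\lambda_\alpha$ is zero if $a(\alpha)=a(\beta)$, and is $2c$ if $a(\alpha)=1$ and $a(\beta)=2$. Thus $2c$ is a coboundary on $\Gamma$, a contradiction. \qed

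\subsubsection{Proof of (ii)}
Suppose that such an embedding exists. Let $o\in H^2(\wt U,T_{\wt U})$ be the obstruction to lifting the smooth scheme $U$ to $B^+$. Let $M_0=C\times\bP^4$, and consider the complex of vector bundles
$$K=\big[\,T_{M_0}|_{X_0}\xrightarrow{d\Phi}\cO_{X_0}(2)\,\big]$$
in degrees $0$ and $1$. Its restriction to $\wt U$ is quasi-isomorphic to $T_{\wt U}$. We extend $o$ to $\mathbb H^2(X_0,K)$ in two ways.

First, by \eqref{cocycle} the obstruction to lifting $U$ inside $\cM$ is $2cx_0^2\in H^1(\wt U,\cO(2))$. The connecting map of the normal bundle sequence sends it to $\pm o$. So the class $2cx_0^2\in H^1(X_0,\cO(2))$ gives $o_1\in\mathbb H^2(X_0,K)$ restricting to $\pm o$.

Second, $W$ is a reduced irreducible component of $Y_0$. In characteristic zero, derivations preserve minimal primes \cite{Sei}. Hence the obstruction to lifting $Y$ gives a class in $H^2(W,T_W)$, where $T_W$ is the sheaf of $k$-derivations of $\cO_W$. This class restricts to $o$, because log smooth lifts of opens of $U$ are flat lifts. Let $\rho\colon W'\to W$ be a resolution which is an isomorphism over $\wt U$, and let $g'=g\rho$. The differential of $g$ gives a map of complexes $\rho^*T_W\to g'^*K$, with source in degree $0$. Since $X_0$ has rational singularities, $Rg'_*g'^*K=K$. We obtain a class
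$$o_2\in\mathbb H^2(W',g'^*K)=\mathbb H^2(X_0,K)$$
restricting to $o$.

The scheme $X_0$ is Cohen--Macaulay and $\Sigma$ has codimension $3$ in it. So $\mathbb H^2_\Sigma(X_0,K)=0$, and therefore $o_1=\pm o_2$.

Choose $\Gamma\subset W'$ as above. Since $d\Phi$ vanishes along $\Sigma$, setting $x_0=1$ gives a map of complexes $g'^*K\to\cO_\Gamma[-1]$. It sends $o_1$ to $2c\neq0$ in $H^1(\Gamma,\cO)$. It sends $o_2$ to zero, because its composition with $\rho^*T_W\to g'^*K$ is zero. This is a contradiction. \qed

\begin{rem}
(i) Part (i) answers the question recalled in \S\ref{expect}. Its proof works with $x_1^2+\dots+x_r^2$ for any $r\ge2$. The obstruction is global: over each $C_a$, the scheme $X$ is the truncation of a family over $\bA^1$ with smooth total space.

(ii) Part (ii) shows that in Theorem \ref{C}, although $X'$ is functorial, the germ of $Y$ along $X'$ cannot be made functorial even for \'etale morphisms. Indeed, for $X=\bA^l_{B_n}$ the locus where other components of $Y$ meet $X'=X$ would be closed, nowhere dense and invariant under translations, hence empty. The smooth locus of every $X$ would then be open in $Y$.
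\end{rem}

\end{document}
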